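\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\DeclareMathOperator{\End}{End}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\es}{\emptyset}
\newcommand{\lam}{\lambda}
\newcommand{\PF}{\textup{(F)}}

\begin{document}
\title{The Dales--\.Zelazko conjecture for semigroup algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dales and \.Zelazko conjectured that an infinite-dimensional unital Banach algebra has a maximal left ideal that is not finitely generated. For the convolution algebra $\ell^1(S)$ of a monoid $S$, White proved this unless $S$ has finite left diameter. We prove it, with no hypothesis on the diameter, for every countable monoid that is regular or has an element of infinite order; for orthodox (in particular, inverse), completely semisimple and locally finite monoids of any cardinality; and for the endomorphism monoid of every chain. For arbitrary monoids we reduce the conjecture to two cases: $0$-simple semigroups of cardinality at least the continuum, and finitely generated nil semigroups that admit no grading.
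\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a monoid $S$, the \emph{semigroup algebra} $\ell^1(S)$ is the Banach space of absolutely summable complex combinations of elements of $S$, with the product extending that of $S$. A left ideal of a unital algebra $A$ is \emph{finitely generated} if it has the form $Aa_1+\dots+Aa_n$; no closure is taken. Dales and \.Zelazko \cite{DZ} conjectured that a unital Banach algebra must be finite dimensional if all of its maximal left ideals are finitely generated. The subject of this paper is their conjecture for the algebras $\ell^1(S)$.

The conjecture would strengthen the theorem of Sinclair and Tullo \cite{ST} that noetherian Banach algebras are finite dimensional. It holds for commutative algebras \cite{FT,DZ}, for $C^*$-algebras \cite{BK}, and for the algebras of operators on many Banach spaces \cite{DKKKL}. Convolution algebras were first considered by White \cite{White,White2}. He showed in \cite{White} that one particular maximal left ideal of $\ell^1(S)$, the augmentation ideal, is finitely generated exactly when $S$ is \emph{left pseudo-finite} or, in later terminology, has finite \emph{left diameter}. This confirms the conjecture for groups, and more generally for weakly right cancellative monoids.

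Monoids of finite diameter have since turned out to be plentiful. They include all monoids with a zero, and their ideal structure can be complicated \cite{Dandan,GMQR}. The full transformation monoid, the symmetric inverse monoid and the partition monoid on an infinite set have left and right diameters at most $2$ \cite{EGMQR}. East, Gould, Miller and Quinn-Gregson \cite{EGMQ} showed that the endomorphism monoid $\End(C)$ of an infinite chain $C$ has left diameter $2$ and right diameter $2$ or $3$. For each of these monoids the augmentation ideal is finitely generated, so White's theorem leaves undecided the question that led to the notion of diameter.

Our first result answers that question for the monoids just named (see also Example~\ref{ex:classical}), and for several of the principal classes of semigroup theory. We write $\cont=2^{\aleph_0}$. A semigroup $N$, with or without a zero, is \emph{graded} if its non-zero elements can be given positive integer degrees so that $\deg(st)=\deg s+\deg t$ whenever $st$ is non-zero.

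\begin{mainthm}\label{thm:A}
Let $S$ be an infinite monoid. In each of the following cases, $\ell^1(S)$ has a maximal left ideal that is not finitely generated:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $|S|<\cont$ and $S$ has an element of infinite order;
\item $|S|<\cont$ and $S$ is regular;
\item $S$ is inverse or, more generally, orthodox;
\item $S$ is completely semisimple;
\item $S$ is locally finite;
\item $S$ is a graded semigroup with an identity adjoined;
\item $S$ is $\End(C)$ or its opposite, for some chain $C$.
\end{enumerate}
\end{mainthm}

Most of these cases depend on the following theorem, which applies to every monoid. Here $S^0$ is $S$ with a zero adjoined if it does not already have one, and a subset is \emph{cofinite} if its complement is finite.

\begin{mainthm}\label{thm:B}
Let $S$ be an infinite monoid such that every maximal left ideal of $\ell^1(S)$ is finitely generated. Then $S^0$ has an infinite Rees quotient with a cofinite ideal $I$ such that either
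\begin{enumerate}[label=\textup{(\roman*)}]
\item $I$ is $0$-simple but not completely $0$-simple, and $|I|\geq\cont$; or
\item $I$ is a finitely generated nil semigroup that is not graded, and $\bigcap_nI^n=\{0\}$.
\end{enumerate}
\end{mainthm}

We have not been able to exclude (i) and (ii), so we do not settle the conjecture for all monoids. For countable monoids only (ii) remains. Infinite finitely generated nil semigroups do exist, but the classical example, built from square-free words \cite{MH}, is graded.

The proofs have to deal with maximal left ideals of infinite codimension, which in general we cannot describe. We use two obstructions to finite generation that need no description. The first is that $\ell^1(S)$ cannot have more than $|S|$ finitely generated maximal left ideals that are pairwise far apart. This combines the idea of counting maximal left ideals, used in \cite{DKKKL}, with the separation argument associated with Jamison's theorem on unimodular eigenvalues \cite{Jamison}. The second is that, in the presence of a grading, a proper, closed, finitely generated left ideal is annihilated by a non-zero function that decays exponentially.

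In Section~\ref{sec:diameter} we collect some facts on finite generation, and extend one direction of White's theorem to monoid actions. Sections~\ref{sec:separation} and~\ref{sec:height} develop the two obstructions. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:main}. We work in ZFC, and refer to \cite{CP,Howie} for semigroup theory.

\section{Finite Generation and Diameter}\label{sec:diameter}

Let $\N=\{1,2,\dots\}$, and let $\T$ be the unit circle. Banach algebras are complex and unital, and modules are left modules. We regard $S$ as a subset of $\ell^1(S)$, write $a(s)$ for the coefficient of $s$ in $a\in\ell^1(S)$, and put $\langle a,f\rangle=\sum_sa(s)f(s)$ for a bounded function $f$.

\begin{Def}
A Banach algebra \emph{has property \PF} if each of its maximal left ideals is finitely generated. A monoid $S$ has property \PF\ if $\ell^1(S)$ does.
\end{Def}

Property \PF\ passes to quotient algebras, and hence to homomorphic images of monoids. It also passes from $S$ to $S^0$, because $\ell^1(S^0)\cong\ell^1(S)\times\C$ when $S$ has no zero.

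Maximal left ideals are closed, so the next lemma applies to them. Its second part is essentially \cite[Lemma 2.1]{White}.

\begin{Lem}\label{lem:constant}
Let $L=Aa_1+\dots+Aa_n$ be a closed left ideal of a Banach algebra $A$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is $K\in\N$ such that each $m\in L$ can be written as $m=\sum_ic_ia_i$ with $\sum_i\|c_i\|\leq K\|m\|$.
\item If $L$ is the closed linear span of a set $P$, then some finite subset of $P$ generates $L$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) is the open mapping theorem for the surjection $A^n\to L$ given by $(c_i)\mapsto\sum_ic_ia_i$. The surjections form an open set in the space of bounded operators $A^n\to L$. We may therefore replace the $a_i$ by nearby elements of the linear span of $P$, and (2) follows.
\end{proof}

We call $K$ a \emph{generation constant} for $a_1,\dots,a_n$. The following is a standard fact about finitely presented modules; compare \cite[Lemma 2.9]{DZ}.

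\begin{Lem}\label{lem:codim}
Suppose that $A$ has property \PF, and let $V$ be a finitely generated $A$-module. Then every submodule $W$ of finite codimension in $V$ is finitely generated.
\end{Lem}

\begin{proof}
By induction on the length of $V/W$, we may assume that $V/W$ is simple. Pick $v\in V\setminus W$. Then $M=\{a\in A:av\in W\}$ is a maximal left ideal, generated by $a_1,\dots,a_n$, say. Write each of the finitely many generators of $V$ as $c_jv+w_j$, where $w_j\in W$. If $\sum_jd_j(c_jv+w_j)\in W$, then $\sum_jd_jc_j\in M$. Hence $W$ is generated by the elements $a_iv$ and $w_j$.
\end{proof}

Let $U\subseteq S\times S$ be symmetric. A \emph{left $U$-sequence of length $n$} from $s$ to $t$ is a system of equations
\[s=t_1u_1,\quad t_1v_1=t_2u_2,\quad\dots,\quad t_nv_n=t,\]
where $t_i\in S$ and $(u_i,v_i)\in U$; for $n=0$ this means $s=t$. The monoid $S$ has \emph{finite left diameter} if, for some finite $U$, any two elements are joined by such a sequence of bounded length.

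Now suppose that $S$ acts on the left of a set $Z$ and fixes a point $\theta\in Z$. Identifying $\theta$ with the zero vector makes $\ell^1(Z\setminus\{\theta\})$ an $\ell^1(S)$-module. For $z\in Z\setminus\{\theta\}$, put
\[H_z=\{s\in S:sz=z\}\qquad\text{and}\qquad L_z=\{a\in\ell^1(S):az=0\}.\]
An element belongs to $L_z$ precisely when its coefficients sum to zero over each set $\{s:sz=y\}$ with $y\neq\theta$. Thus the left ideal $L_z$ is the closed linear span of the elements
\begin{equation}\label{eq:span}
u-v\quad(u,v\in S,\ uz=vz\neq\theta)\qquad\text{and}\qquad w\quad(w\in S,\ wz=\theta).
\end{equation}
For a trivial action $L_z$ is the augmentation ideal, and the next result is then one half of White's theorem.

\begin{Prop}\label{prop:diameter}
Suppose that $L_z$ is finitely generated. Then there are $n\in\N$ and a finite symmetric set $U$ of pairs $(u,v)$ with $uz=vz\neq\theta$, such that $1$ is joined to each element of $H_z$ by a left $U$-sequence of length at most $n$.
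\end{Prop}

\begin{proof}
By Lemma~\ref{lem:constant}, finitely many of the elements \eqref{eq:span} generate $L_z$. We may assume that the pairs $(u,v)$ involved form a symmetric set $U$. Let $K$ be a generation constant. For $s\in H_z$, let $d(s)\leq\infty$ be the least length of a left $U$-sequence from $1$ to $s$. Define $f(s)=\min\{d(s),2K+1\}$ for $s\in H_z$, and $f(s)=0$ otherwise.

Let $t\in S$. If $(u,v)\in U$, then either both or neither of $tu$ and $tv$ lie in $H_z$, so $|f(tu)-f(tv)|\leq1$. If $wz=\theta$, then $f(tw)=0$. Hence $|\langle ca,f\rangle|\leq\|c\|$ for each generator $a$ and each $c\in\ell^1(S)$. For $s\in H_z$ we have $s-1\in L_z$, and so $f(s)=\langle s-1,f\rangle\leq2K$. Therefore $d(s)\leq2K$.
\end{proof}

\begin{Cor}\label{cor:group}
Suppose that $L_z$ is finitely generated, and let $\pi$ be a map from $H_z$ onto a group $G$. Assume that whenever $uz=vz\neq\theta$, there is $g\in G$ such that $\pi(tv)=\pi(tu)g$ for all $t\in S$ with $tu\in H_z$. Then $G$ is finite.
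\end{Cor}

\begin{proof}
Take $U$ and $n$ from Proposition~\ref{prop:diameter}, and choose such a $g$ for each pair in $U$. A left $U$-sequence that starts at $1$ stays in $H_z$. So every element of $G$ is $\pi(1)$ multiplied by at most $n$ of these finitely many elements.
\end{proof}

\section{Separation of Maximal Left Ideals}\label{sec:separation}

In this section we obtain maximal left ideals from the characters of a commutative submonoid, and bound the number that can be finitely generated. The bound is in terms of the following notion.

\begin{Def}
Let $e$ be an idempotent of a monoid $S$. The \emph{$e$-pattern} of a finite tuple $(s_1,\dots,s_k)$ of elements of $Se$ is the set
\[\{(ts_1,\dots,ts_k):t\in eS\}\subseteq(eSe)^k.\]
\end{Def}

\begin{Prop}\label{prop:separation}
Let $e$ be an idempotent of a monoid $S$, and suppose that there are at most $\kappa$ distinct $e$-patterns, where $\kappa$ is infinite. Let $H$ be a commutative submonoid of $eSe$, and let $\mathcal X$ be a set of more than $\kappa$ monoid homomorphisms $H\to(\C,\cdot)$. Suppose that either all members of $\mathcal X$ take values in $\T$, or $H$ is a semilattice. Then $S$ does not have property \PF.
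\end{Prop}

\begin{proof}
Let $A=\ell^1(S)$ and $\chi\in\mathcal X$, and extend $\chi$ to a character of $\ell^1(H)$. We first show that the elements $h-\chi(h)1$ $(h\in H)$ generate a proper left ideal of $A$. It suffices to find, for any $h_1,\dots,h_k\in H$ and $n\in\N$, a non-zero $z\in A$ such that $\|(h_i-\chi(h_i)1)z\|\leq2\|z\|/n$ for all $i$. If $\chi$ takes values in $\T$, put
\[z=\prod_{i=1}^k\Big(\frac1n\sum_{j=1}^n\chi(h_i)^{-j}h_i^j\Big).\]
Then $1=\chi(z)\leq\|z\|\leq1$, and the estimate follows by telescoping. If $H$ is a semilattice, let $z$ be the product of the $h_i$ with $\chi(h_i)=1$ and the $e-h_i$ with $\chi(h_i)=0$. Then $\chi(z)=1$ and $(h_i-\chi(h_i)1)z=0$.

We may therefore choose a maximal left ideal $M_\chi$ containing all the elements $h-\chi(h)1$, and in particular $e-1$. Suppose for a contradiction that every $M_\chi$ is finitely generated.

For each $\chi$, choose generators $a_1,\dots,a_n$ of $M_\chi$ and a generation constant $K\in\N$. Note that $a_ie=a_i+a_i(e-1)\in M_\chi$. Choose also $s_1,\dots,s_k\in Se$ and $q_{ij}\in\mathbb Q(\sqrt{-1})$ such that the elements $p_i=\sum_jq_{ij}s_j$ satisfy
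\[\|a_ie-p_i\|\leq\frac1{8K}\qquad(1\leq i\leq n).\]
There are at most $\kappa$ possibilities for the triple consisting of $K$, the matrix $(q_{ij})$ and the $e$-pattern of $(s_1,\dots,s_k)$. So two distinct members $\chi,\chi'$ of $\mathcal X$ have the same triple. Denote the elements chosen for $\chi'$ by $a_i'$, $s_j'$ and $p_i'$. Since the patterns agree, for each $t\in eS$ there is $\Phi(t)\in eS$ with $\Phi(t)s_j'=ts_j$ for all $j$. The map $\Phi$ extends to a linear contraction of $\ell^1(eS)$ satisfying $\Phi(c)p_i'=cp_i$ for all $c$ and $i$.

There is $h\in H$ such that $\lam=\chi'(h)-\chi(h)$ has modulus at least $1$. This is clear for a semilattice. In the other case it holds because each $\zeta\in\T\setminus\{1\}$ has a positive power at distance at least $1$ from $1$. Put $m=h-\chi(h)e$. Then $m\in M_\chi$ and $\|m\|\leq2$, so $m=\sum_ic_ia_i$ with $\sum_i\|c_i\|\leq2K$. Also $m=eme=\sum_i(ec_i)(a_ie)$. Now let
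\[m'=\sum_i\Phi(ec_i)(a_i'e)\in M_{\chi'}.\]
Both $m$ and $m'$ lie within $1/4$ of $\sum_i(ec_i)p_i$, so $\|m-m'\|\leq1/2$. But $m-\lam1\in M_{\chi'}$, and therefore $M_{\chi'}$ contains the invertible element $\lam1-(m-m')$. This is the required contradiction.
\end{proof}

\begin{Cor}\label{cor:commutative}
Suppose that a monoid $S$ has an infinite commutative cancellative subsemigroup $H$ with $2^{|H|}>|S|$. Then $S$ does not have property \PF. In particular, a monoid of cardinality less than $\cont$ with property \PF\ is periodic.
\end{Cor}

\begin{proof}
An infinite abelian group $G$ has $2^{|G|}$ homomorphisms to $\T$ \cite{Kakutani}. Applying this to the group of fractions of $H$, we obtain $2^{|H|}$ monoid homomorphisms $H\cup\{1\}\to\T$. Now use Proposition~\ref{prop:separation} with $e=1$ and $\kappa=|S|$. For the last assertion, let $H$ be generated by an element of infinite order.
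\end{proof}

\begin{Ex}\label{ex:classical}
Let $X$ be an infinite set, and let $S$ be a submonoid of the monoid of binary relations on $X$, or of the partition monoid on $X$, that contains the symmetric group. Then $|S|=2^{|X|}$. Identifying $X$ with $X\times\Z$, the permutations $(x,n)\mapsto(x,n+k_x)$, for $k\in\Z^X$, form an abelian group of this same cardinality. Hence neither $S$ nor its opposite has property \PF. This covers the monoids of all full, partial, injective, surjective and injective partial transformations of $X$.
\end{Ex}

Corollary~\ref{cor:commutative} requires a commutative subsemigroup that is large in comparison with $S$. For endomorphism monoids of chains we avoid this requirement by counting patterns over a countable retract.

\begin{Prop}\label{prop:chain}
If $C$ is an infinite chain, then neither $\End(C)$ nor its opposite has property \PF.
\end{Prop}

\begin{proof}
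Let $S=\End(C)$; in this proof maps are written on the right. Reversing the order of $C$ if necessary, we may assume that $C$ contains a sequence $x_1<x_2<\cdots$. Let $D$ consist of the $x_n$, together with one upper bound $x_\infty$ for them if there is one. Then $D$ is countable and well ordered.

If $D\subseteq B\subseteq C$, then each order-preserving map $\beta:B\to D$ extends to an order-preserving map $C\to D$. Indeed, send $x$ to $\min\{y\beta:y\in B,\ y\geq x\}$ if this set is non-empty. If it is empty, then $x_\infty$ exists, and we send $x$ to $x_\infty$. In particular, the identity map of $D$ extends to an idempotent $e\in S$ with image $D$. The set $Se$ consists of the order-preserving maps $C\to D$. Restriction to $D$ identifies $eS$ with the set of order-preserving maps $D\to C$, and $eSe$ with $\End(D)$.

We claim that there are at most $\cont$ distinct $e$-patterns in $S$. Given $s_1,\dots,s_k\in Se$, let $Y\subseteq D^k$ be the image of the map $x\mapsto(xs_1,\dots,xs_k)$ on $C$, ordered coordinatewise. As $C$ is a chain, any section $Y\to C$ of this map preserves order. So the tuples $(ts_1,\dots,ts_k)$ with $t\in eS$ correspond exactly to the order-preserving maps $D\to Y$. The pattern therefore depends only on the subset $Y$ of the countable set $D^k$.

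The same bound holds in the opposite monoid. There a pattern has the form
\[\{(s_1t,\dots,s_kt):t\in Se\},\qquad\text{where }s_1,\dots,s_k\in eS.\]
Put $s_0=e$ and $B=Ds_0\cup\dots\cup Ds_k$. By the extension property, the restrictions to $B$ of the maps $t\in Se$ are all the order-preserving maps $B\to D$. Hence the pattern depends only on the relation $\{((i,x),(j,y)):xs_i\leq ys_j\}$ on the countable set $\{0,\dots,k\}\times D$.

For $E\subseteq\N$, let $\varepsilon_E\in\End(D)$ send $x_{2n}$ to $x_{2n-1}$ for each $n\in E$, and fix all other points. Then $\varepsilon_E\varepsilon_{E'}=\varepsilon_{E\cup E'}$, so these maps form a semilattice $H\subseteq eSe$ with identity $e$. An ultrafilter $\mathcal U$ on $\N$ defines a homomorphism $H\to\{0,1\}$, which sends $\varepsilon_E$ to $0$ if and only if $E\in\mathcal U$. There are $2^{\cont}$ ultrafilters on $\N$ \cite[Theorem 7.6]{Jech}, so Proposition~\ref{prop:separation} applies, with $\kappa=\cont$, to both monoids.
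\end{proof}

\section{Height Functions}\label{sec:height}

The results of this section are needed for periodic monoids. Throughout, $T$ is a monoid with a zero $0\neq1$, and $T^\times=T\setminus\{0\}$. We let $A$ be the \emph{contracted} algebra of $T$, that is, the quotient of $\ell^1(T)$ by the one-dimensional ideal spanned by the zero of $T$. As Banach spaces, $A=\ell^1(T^\times)$ and $A^*=\ell^\infty(T^\times)$. For $a\in A$ and $f\in A^*$ we put $f(0)=0$, and define $a\cdot f\in A^*$ by
\[(a\cdot f)(s)=\sum_ua(u)f(su).\]
Then $\langle ca,f\rangle=\langle c,a\cdot f\rangle$ for all $c\in A$. The annihilator in $A^*$ of a subspace $L\subseteq A$ is denoted by $L^\perp$.

\begin{Def}
A \emph{height function} on $T$ is a map $h:T^\times\to[0,\infty)$ with $h(1)=0$, for which there are non-negative numbers $B$ and $B_u$ $(u\in T^\times)$ such that
\[-B\leq h(su)-h(s)\leq B_u\qquad\text{whenever }su\neq0.\]
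\end{Def}

\begin{Prop}\label{prop:decay}
Let $h$ be a height function on $T$, and let $L$ be a proper, closed, finitely generated left ideal of $A$. Then there are $\delta>0$ and $f\in L^\perp$ such that $f(1)\neq0$ and $|f(s)|\leq6e^{-\delta h(s)}$ for all $s\in T^\times$.
\end{Prop}

\begin{proof}
Let $a_1,\dots,a_n$ generate $L$, with generation constant $K$. Note that $a_i\cdot f=0$ for all $f\in L^\perp$. For any $g\in A^*$, the restriction of $g$ to $L$ has norm at most $K\max_i\|a_i\cdot g\|$. By the Hahn--Banach theorem, there is therefore $r\in A^*$ with
\begin{equation}\label{eq:correct}
g-r\in L^\perp\qquad\text{and}\qquad\|r\|\leq K\max_i\|a_i\cdot g\|.
\end{equation}
By dominated convergence, we may choose $R>B$ so large that
\begin{equation}\label{eq:R}
\sum_u|a_i(u)|\min\Big\{1,\frac{B+B_u}R\Big\}\leq\frac1{24K}\qquad(1\leq i\leq n).
\end{equation}
For each integer $k\geq0$, define
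\[\varphi_k(s)=\min\big\{1,\max\{0,h(s)/R-k\}\big\}.\]
Thus $\varphi_k(s)=0$ if $h(s)\leq kR$, and $\varphi_k(s)=1$ if $h(s)\geq(k+1)R$. Moreover, if $su\neq0$ then $|\varphi_k(su)-\varphi_k(s)|\leq\min\{1,(B+B_u)/R\}$.

We shall construct $f_k\in L^\perp$ and $r_k\in A^*$, for $k\geq0$, such that
\[\|r_k\|\leq4^{-k},\qquad f_0=r_0,\qquad f_{k+1}=(1-\varphi_k)f_k+r_{k+1},\]
where products of functions are pointwise. As $L$ contains no invertible element, its distance from $1$ is $1$. So we may start with some $f_0\in L^\perp$ satisfying $f_0(1)=\|f_0\|=1$.

Suppose that the construction has reached $f_k$. Let $s\in T^\times$, and let $j=\lfloor h(s)/R\rfloor$. Since $\varphi_i(s)=1$ for $i<j$, we have $f_i(s)=r_i(s)$ for $i\leq\min\{j,k\}$. Each later step increases the modulus by at most $\|r_i\|$. Hence
\begin{equation}\label{eq:bound}
|f_k(s)|\leq\tfrac43\cdot4^{-\min\{j,k\}}.
\end{equation}
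Put $g=\varphi_kf_k$. Using $a_i\cdot f_k=0$, we obtain
\[(a_i\cdot g)(s)=\sum_{u\,:\,su\neq0}a_i(u)\big(\varphi_k(su)-\varphi_k(s)\big)f_k(su).\]
In a non-zero term, at least one of $h(s)$ and $h(su)$ exceeds $kR$. Then $h(su)>kR-B>(k-1)R$, and \eqref{eq:bound} gives $|f_k(su)|\leq6\cdot4^{-k}$. It follows from \eqref{eq:R} that $K\|a_i\cdot g\|\leq4^{-k-1}$. Let $r_{k+1}$ be the function $r$ provided by \eqref{eq:correct}. Then $f_{k+1}=f_k-(g-r_{k+1})$ belongs to $L^\perp$, and the construction continues.

For fixed $s$ and all large $k$ we have $f_{k+1}(s)=f_k(s)+r_{k+1}(s)$. So the bounded sequence $(f_k)$ converges pointwise, and its limit $f$ lies in $L^\perp$. By \eqref{eq:bound}, $|f(s)|\leq6\cdot4^{-h(s)/R}$. Finally, $\varphi_k(1)=0$ for all $k$, so $|f(1)-1|\leq\sum_{k\geq1}4^{-k}<1$.
\end{proof}

\begin{Cor}\label{cor:graded}
If $T$ is infinite and has a cofinite ideal $I$ that is a finitely generated graded semigroup, then $T$ does not have property \PF.
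\end{Cor}

\begin{proof}
Let $F$ be the set of non-zero members of a finite generating set for $I$. Define $h(s)=\deg s$ for $s\in I\setminus\{0\}$, and $h(s)=0$ for $s\notin I$. Then $h(1)=0$, as a graded semigroup has no non-zero idempotent. We check that $h$ is a height function. Suppose that $su\neq0$, and put $\Delta=h(su)-h(s)$.
\begin{itemize}
\item If $s\notin I$, then $\Delta=h(su)\geq0$, and there are only finitely many such $s$.
\item If $s,u\in I$, then $\Delta=\deg u$.
\item If $s\in I$ and $u\notin I$, write $s$ as a product of elements of $F$, with last factor $x$. Then $\Delta=\deg(xu)-\deg x$, and there are only finitely many such pairs $(x,u)$.
\end{itemize}

Let $b=\sum_{x\in F}x\in A$, and let $\rho$ be its spectral radius. As $I$ is infinite, $F^n\neq\{0\}$ for every $n$. The coefficients of $b^n$ are non-negative integers, so $\|b^n\|\geq1$ and $\rho\geq1$. Choose $\lam$ in the spectrum of $b$ with $|\lam|=\rho$. Since $\lam$ is a boundary point of the spectrum, $\lam1-b$ is not left invertible, and so it lies in a maximal left ideal $M$ of $A$. Then $\lam^n1-b^n\in M$ for all $n$.

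Suppose that $M$ is finitely generated, and take $\delta$ and $f\in M^\perp$ from Proposition~\ref{prop:decay}. We have $h\geq n$ on the support of $b^n$, so
\[\rho^n|f(1)|=|\langle b^n,f\rangle|\leq6e^{-\delta n}\|b^n\|.\]
Taking $n$th roots and letting $n\to\infty$ gives $\rho\leq e^{-\delta}\rho$, a contradiction. Thus $A$ does not have property \PF, and hence neither does $T$.
\end{proof}

A \emph{divisor} of $t\in T$ is an element $s$ with $t\in TsT$. Idempotents are ordered as usual, with $f\leq e$ meaning $ef=fe=f$. The next proof adapts the duality argument used for measure algebras in \cite[Section 3]{White}.

\begin{Lem}\label{lem:chain}
Suppose that each non-zero element of $T$ has finitely many divisors, and that $T$ has an infinite chain of idempotents $e_1>e_2>\cdots$. Then $T$ does not have property \PF.
\end{Lem}

\begin{proof}
The left ideals $A(1-e_n)$ are proper and increase with $n$, so they all lie in one maximal left ideal $M$. Suppose that $M=Aa_1+\dots+Aa_k$. Regard $A$ as the dual of $c_0(T^\times)$. The hypothesis on divisors ensures that $f\mapsto u\cdot f$ maps $c_0(T^\times)$ into itself for each $u\in T^\times$, and hence so does $f\mapsto a_i\cdot f$. The map $(c_i)\mapsto\sum_ic_ia_i$ is therefore an adjoint operator. Its range $M$ is norm closed, so it is weak$^*$ closed by the closed range theorem. But $1-e_n\to1$ in the weak$^*$ topology, which gives the contradiction $1\in M$.
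\end{proof}

\section{Proofs of the Main Results}\label{sec:main}

We begin with a reduction modelled on the passage from a finitely generated infinite group to a just infinite quotient.

\begin{Lem}\label{lem:justinfinite}
Let $S$ be an infinite monoid with property \PF.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Each cofinite ideal of $S$ has the form $SF$ for a finite set $F$.
\item The monoid $S^0$ has an infinite Rees quotient whose non-zero ideals are all cofinite.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) If $I$ is a cofinite ideal, then $\ell^1(I)$ is a closed left ideal of finite codimension in $\ell^1(S)$. By Lemmas~\ref{lem:codim} and~\ref{lem:constant}, it is generated by a finite set $F\subseteq I$. Comparing supports gives $I=SF$.

(2) Consider the ideals of $S^0$ that are not cofinite; $\{0\}$ is one of them. The union of a chain of such ideals is not cofinite, for otherwise (1), applied to $S^0$, would show that it equals a member of the chain. By Zorn's lemma there is a maximal such ideal, and the corresponding Rees quotient is as required.
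\end{proof}

\begin{Prop}\label{prop:c0s}
Let $T$ be a monoid with zero that has property \PF. If $T$ has a cofinite ideal $I$ that is a completely $0$-simple semigroup, then $T$ is finite.
\end{Prop}

\begin{proof}
Fix a non-zero idempotent $e\in I$, and let $G$ be its $\mathcal H$-class in $I$. As $I$ is regular, we have $Tx=Ix$ and $xT=xI$ for all $x\in I$. By the Rees theorem, $eTe=G\cup\{0\}$, and for non-zero $x\in I$ the set $Tx$ consists of $0$ and the $\mathcal L$-class of $x$. So Lemma~\ref{lem:justinfinite}(1) shows that $I$ has finitely many $\mathcal L$-classes. Each of them meets $eT$, and hence $I=Tr_1\cup\dots\cup Tr_k$ for some $r_1,\dots,r_k\in eT$.

The monoid $T$ acts by left multiplication on $Z=\{xG:x\in Te\}$. Put $\theta=\{0\}$ and $z=G$. The elements of $Z\setminus\{\theta\}$ are the $\mathcal H$-classes in the $\mathcal L$-class of $e$, so they correspond to the non-zero $\mathcal R$-classes of $I$. The module $V=\ell^1(Z\setminus\{\theta\})$ is generated by $z$. Consider its submodule
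\[W=\{v\in V:Iv=0\}=\{v\in V:r_1v=\dots=r_kv=0\}.\]
Since $r_jV\subseteq\C z$ for each $j$, this submodule has finite codimension, and so it is finitely generated by Lemma~\ref{lem:codim}. But $\ell^1(T)$ acts on $W$ through the finite-dimensional algebra $\ell^1(T)/\ell^1(I)$. Thus $W$ is finite dimensional, and hence so is $V$. Therefore $I$ has finitely many $\mathcal R$-classes.

It also follows that $L_z$ has finite codimension, and is therefore finitely generated. We have $H_z=\{s\in T:se\in G\}$, and $\pi(s)=se$ defines a map from $H_z$ onto $G$. If $uz=vz\neq\theta$, then $ve=ueg$ for some $g\in G$, and so $\pi(tv)=\pi(tu)g$ whenever $tu\in H_z$. By Corollary~\ref{cor:group}, the group $G$ is finite. Hence $I$ is finite, and so is $T$.
\end{proof}

We shall use the fact that a periodic $0$-simple semigroup is completely $0$-simple \cite[Corollary 2.56]{CP}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
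Let $T$ be the Rees quotient given by Lemma~\ref{lem:justinfinite}(2). It has property \PF. Note that $I^2\neq\{0\}$ for every non-zero ideal $I$ of $T$. Otherwise, writing $I=TF$ with $F$ finite, the cofinite set $I$ would be contained in the finite set $(T\setminus I)F\cup\{0\}$. There are two cases to consider.

\smallskip
\textit{Case 1}: the intersection $I$ of all the non-zero ideals of $T$ is non-zero. Then $I$ is a cofinite $0$-minimal ideal with $I^2\neq\{0\}$, so it is $0$-simple \cite[Proposition 3.1.3]{Howie}. By Proposition~\ref{prop:c0s} it is not completely $0$-simple, and hence it is not periodic. Corollary~\ref{cor:commutative} now gives $|I|=|T|\geq\cont$. Thus (i) holds.

\smallskip
\textit{Case 2}: that intersection is $\{0\}$. Then each non-zero element of $T$ lies outside some cofinite ideal, and so has only finitely many divisors.

We claim that $T$ has finitely many idempotents. Suppose not, and let $e$ be any non-zero idempotent. Choose a non-zero ideal $J$ with $e\notin J$. The ideal $J\cap TeT$ is cofinite, so it contains a non-zero idempotent $g=xey$. Then $f=eygxe$ is an idempotent with $f\leq e$. We have $f\neq0$ because $xfy=g$, and $f\neq e$ because $f\in J$. Repeating this step produces an infinite descending chain of idempotents, contrary to Lemma~\ref{lem:chain}. This proves the claim.

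By intersecting finitely many cofinite ideals, we now obtain a cofinite ideal $I$ that contains no non-zero idempotent. Let $s\neq0$ have exactly $d$ divisors, and suppose that $s=s_1\cdots s_{d+1}$ with all $s_i\in I$. Two of the products $s_1\cdots s_i$ coincide, so $p=pq$ for some divisor $p$ of $s$ and some $q\in I$. All powers of $q$ then divide $s$, and so one of them is a non-zero idempotent in $I$, which is impossible. Hence $\bigcap_nI^n=\{0\}$.

Each non-zero element of $I$ therefore has a factorisation in $I$ of greatest length, and the factors lie in $I\setminus I^2$. This set is finite, because the ideal $I^2$ is non-zero. So $I$ is finitely generated, and $T$ is countable. By Corollary~\ref{cor:commutative}, $T$ is periodic, and it follows that $I$ is nil. Finally, $I$ is not graded by Corollary~\ref{cor:graded}. Thus (ii) holds.
\end{proof}

Theorem~\ref{thm:B} does not cover large inverse monoids, since these can be $0$-simple without being completely $0$-simple. We treat them using the action on filters of idempotents, which underlies the groupoid approach to inverse semigroup algebras \cite{Paterson,Steinberg}.

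\begin{Prop}\label{prop:inverse}
An inverse monoid with property \PF\ is finite.
\end{Prop}

\begin{proof}
Let $S$ be such a monoid, let $A=\ell^1(S)$, and let $E$ be the semilattice of idempotents of $S$. A \emph{filter} is a subset of $E$ that contains $1$, is closed under products and is closed upwards. The set $\Omega$ of filters is a compact subspace of $\{0,1\}^E$. The monoid $S$ acts on $Z=\Omega\cup\{\es\}$, with fixed point $\theta=\es$, by
\[sx=\{e\in E:s^{-1}es\in x\}.\]
For $x\in\Omega$, we have $sx\neq\es$ if and only if $s^{-1}s\in x$, and in that case $s^{-1}(sx)=x$. An idempotent $e$ acts on $\ell^1(\Omega)$ as multiplication by the indicator function of $\{x:e\in x\}$. Hence, for distinct $x,y\in\Omega$, there is an element $p_{x,y}\in A$, of the form $e$ or $1-e$, that acts as the indicator function of a set containing $x$ but not $y$. Fix $x\in\Omega$. We proceed in three steps.

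\smallskip
\textit{Step 1}: $L_x$ is maximal, and hence finitely generated. We must show that the module $Ax=\ell^1(Sx\setminus\{\es\})$ is simple. Let $v$ be a non-zero element of it, with a non-zero coefficient at $sx$, say. The element $s^{-1}$ acts injectively on the filters that it does not send to $\es$. So, replacing $v$ by a scalar multiple of $s^{-1}v$, we may assume that the coefficient of $x$ is $1$. Applying finitely many of the elements $p_{x,y}$, we obtain $x+v'\in Av$ with $\|v'\|<1$. Now $v'=cx$ for some $c\in A$ with $\|c\|<1$, and so $x=(1+c)^{-1}(x+v')\in Av$.

\smallskip
\textit{Step 2}: the maximum group image $G_x$ of $H_x$ is finite. Here $H_x$ is an inverse submonoid of $S$ whose set of idempotents is $x$. The natural homomorphism $\pi:H_x\to G_x$ identifies $s$ and $t$ precisely when $se=te$ for some $e\in x$ \cite[Section 5.3]{Howie}. Suppose that $ux=vx\neq\es$. Then $g=u^{-1}v$ lies in $H_x$ and, as idempotents commute,
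\begin{equation}\label{eq:germ}
ug=v(g^{-1}g),\qquad\text{where }g^{-1}g\in x.
\end{equation}
Hence $\pi(tv)=\pi(tu)\pi(g)$ whenever $tu\in H_x$, and Corollary~\ref{cor:group} applies.

\smallskip
\textit{Step 3}: $x$ is isolated in $\Omega$. Choose representatives $g_1=1,g_2,\dots,g_k\in H_x$ for the elements of $G_x$, and put $q=g_1+\dots+g_k\in A$. We claim that each element $a\in L_x$ of the form \eqref{eq:span} satisfies $aqy=0$ for all $y$ in some neighbourhood of $x$.

If $a=w$ with $wx=\es$, then none of the idempotents $(wg_i)^{-1}(wg_i)$ belongs to $x$. This remains true for $y$ near $x$, and then $wqy=0$. Now let $a=u-v$ with $ux=vx\neq\es$, and put $g=u^{-1}v$. There is a permutation $\tau$ of $\{1,\dots,k\}$ with $\pi(gg_i)=\pi(g_{\tau(i)})$ for all $i$, and we also have $\pi(g^{-1}gg_i)=\pi(g_i)$. So there is a single $e\in x$ with $gqe=qe=g^{-1}gqe$. By \eqref{eq:germ} we get $uqe=vqe$, and hence $aqy=0$ for every filter $y$ containing $e$. This proves the claim.

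By Step 1 and Lemma~\ref{lem:constant}, finitely many such elements $a$ generate $L_x$. So $L_xqy=0$ for all $y$ in a neighbourhood of $x$. Suppose that this neighbourhood contains some $y\neq x$. Then $p_{y,x}\in L_x$. However, the coefficient of $y$ in $qy$ is at least $1$, so $p_{y,x}qy\neq0$, a contradiction.

\smallskip
The compact space $\Omega$ is thus discrete, and hence finite. Distinct idempotents generate distinct filters, so $E$ is finite. If $x$ is the filter generated by $e\in E$, then the maximal subgroup of $S$ at $e$ lies in $H_x$, and $\pi$ is injective on it. So all maximal subgroups of $S$ are finite. An inverse monoid with finitely many idempotents has finitely many $\mathcal H$-classes, each of the same size as a maximal subgroup. Therefore $S$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Cases (1) and (7) are contained in Corollary~\ref{cor:commutative} and Proposition~\ref{prop:chain}. In the other cases, suppose for a contradiction that $S$ has property \PF. Let $T$ be the Rees quotient and $I$ the ideal given by Theorem~\ref{thm:B}.

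In cases (2), (3) and (4) the monoid $S$ is regular. Then $I$ is regular and non-zero, so it is not nil, and (i) must hold. This is impossible in case (2), as $|S|<\cont$. It is impossible in case (4), because $I$ is then a principal factor of $S^0$, and so is completely $0$-simple.

For case (3), recall two facts about an orthodox semigroup \cite[Section 6.2]{Howie}. Every inverse of an idempotent is idempotent, and the relation $\gamma$ of having the same set of inverses is a congruence whose quotient is inverse. By Proposition~\ref{prop:inverse}, $S/\gamma$ is finite. So each $s\in S$ has a power $s^n$ whose $\gamma$-class is idempotent. By Lallement's lemma, that class contains an idempotent $e$. Then $s^n$ is an inverse of $e$, and is therefore idempotent. Thus $S$ is periodic, which rules out (i).

In case (5) the semigroup $I$ is locally finite. It is therefore periodic and, being infinite, is not finitely generated. So neither (i) nor (ii) holds.

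In case (6), $T\setminus\{1\}$ is a non-zero graded ideal of $T$. Hence $T$ is neither $0$-simple nor nil, so $I\neq T$ and $I$ is graded. This rules out (ii). It also rules out (i), because an element of least degree in $I$ does not belong to $I^2$.
\end{proof}

\begin{Rem}
In alternative (ii) of Theorem~\ref{thm:B}, the monoid $I\cup\{1\}$ itself has property \PF. To see this, put $A=\ell^1(T)$, $J=\ell^1(I)$ and $A'=J+\C1$. Since $I$ is finitely generated, so is the left ideal $J$ of $A'$. Let $M'$ be any other maximal left ideal of $A'$, and let $M=\{a\in A:Ja\subseteq M'\}$. This is a proper left ideal of $A$ containing $M'$, so $M\cap A'=M'$. As $1\in J+M'$, we have $A=J+M$. Hence $A/M\cong A'/M'$ as $A'$-modules, and $M$ is maximal. Write $M=\sum_{i=1}^nAa_i$. Then $\sum_{i=1}^nJa_i$ is a finitely generated left ideal of $A'$ with finite codimension in $M'$, so $M'$ is finitely generated.

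Consequently, the conjecture holds for all monoids of cardinality less than $\cont$ if and only if it holds for the semigroups in (ii) with an identity adjoined.
\end{Rem}

\end{document}
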